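\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\C{{\mathbb C}}
\def\proj{{\mathbb P}^2}
\def\P{{\cal P}}
\def\F{{\cal F}}
\def\A{{\cal A}}
\def\U{{\cal U}}
\def\M{{\cal M}(d)}
\def\In{{\cal I}(a,b)}
\begin{document}

\begin{center}
{\LARGE\bf Persistence of a center and\\[4pt] rational first integrals}\footnote{
Keywords: holomorphic foliation, center, Abelian integral.\\
Math. classification: 37F75, 34C08, 32S65}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Movasati proved that the foliations of the projective plane with a first
integral $F^p/G^q$, where $\deg F+\deg G>4$, fill an irreducible component of
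the space of foliations with a center. We give a short proof which uses neither
Picard--Lefschetz theory nor the classification of relatively exact 1-forms.
The former is replaced by one explicit family of loops in the level curves of
$y^2+x^3-3x$, and the latter by two divisions of polynomial forms.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A singular point of a polynomial differential equation
\[
A(x,y)\,dx+B(x,y)\,dy=0
\]
is a center if the nearby solutions are the level curves of a Morse function.
The center problem asks for the irreducible components of the set of equations
of a given degree which have such a point. Dulac \cite{dul} solved it in degree
two. Ilyashenko \cite{ily} showed that the Hamiltonian equations form a
component in every degree. Movasati \cite{mo1} extended this to the foliations
of $\proj$ with a first integral $F^p/G^q$.

Movasati's proof rests on two global results. The first says that the monodromy
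orbit of one vanishing cycle spans the homology of a fiber of $F^p/G^q$. It is
the subject of a separate paper \cite{mo2}, in which the fibration is turned
into a Lefschetz pencil by a ramified covering. The second describes the
rational 1-forms which are exact on all fibers.

The purpose of this note is to prove the theorem (Theorems \ref{irreducible}
and \ref{main} below) without either result. The homology of the fibers never
appears. We use the implicit function theorem, the Morse lemma, the theorems of
Bertini and Sard, the Nullstellensatz, the Gelfand--Leray formula and de Rham's
division lemma, and we use no result of \cite{mo1} or \cite{mo2}.

In Section \ref{fol} we pass to the surface $F=1$ in $\C^3$, where the
foliation is Hamiltonian. In Section \ref{van} we show that a form with zero
periods at one center has zero periods at all of them. Pairs of centers move in
a connected family, so this can be checked near a single example. In Section
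\ref{def} we show that a persistent center produces zero periods. In Section
\ref{div} we find the forms with zero periods at all centers, by a computation
with degrees. The theorem is deduced in Section \ref{cen}, where the sources of
the ideas are also discussed.

\section{Foliations with a first integral}\label{fol}

Let $\P_k$ be the space of homogeneous polynomials of degree $k$ in $x,y,z$. A
$j$-form on $\C^3$ has \emph{weight} $k$ if its coefficients lie in
$\P_{k-j}$. In particular a 1-form of weight $\le0$ is zero. If $E$ is the Euler
vector field and $\eta$ has weight $k$, then $i_Ed\eta+d\,i_E\eta=k\eta$. So a
closed 1-form of weight $k$ is the differential of an element of $\P_k$.

Throughout the text we fix integers
\[
1\le m\le n,\qquad n\ge3,\qquad d=m+n-2 .
\]
Let $V$ be the space of 1-forms $\omega$ of weight $m+n$ with $i_E\omega=0$.
The space $\F(d)$ of foliations of degree $d$ is the open subset of
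${\mathbb P}(V)$ formed by the classes $\F(\omega)$ with finitely many singular
points in $\proj$. A point is a \emph{center} of $\omega$ if, in a chart around
it, $\omega=g\,dH$, where $g$ has no zeros and $H$ has a nondegenerate critical
point there.

For $(F,G)\in\P_m\times\P_n$ put
\[
\Phi(F,G)=i_E(dF\wedge dG)=mF\,dG-nG\,dF\in V .
\]
The map $\Phi$ is bilinear, and $d\Phi(F,G)=(m+n)\,dF\wedge dG$. The surface
$S=\{F=1\}\subset\C^3$ is smooth, and it is an unramified covering of
$\proj\setminus\{F=0\}$. On $S$ we have
\[
\Phi(F,G)=m\,dG .
\]
By a \emph{critical point} of $(F,G)$ we mean a critical point of $G|_S$, that
is, a zero of $dF\wedge dG$ on $S$. A nondegenerate one gives a center of
$\Phi(F,G)$.

\begin{defi}
The pair $(F,G)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $dF\wedge dG$ has no zero on $\{F=0\}\setminus\{0\}$;
\item[(A2)] all its critical points are nondegenerate.
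\end{enumerate}
\end{defi}

For such a pair, $dF$ vanishes at most at the origin. The nonzero zeros of
$dF\wedge dG$ fill finitely many lines, each spanned by a critical point. The
singular points of $\Phi(F,G)$ in $\proj$ are these lines and the finitely many
points of $F=G=0$.

\begin{lem}\label{adm}
The set $\A$ of admissible pairs is open and dense in $\P_m\times\P_n$, and
their critical points form a finite unramified covering of $\A$.
\end{lem}

\begin{proof}
Condition (A1) says that the curve $F=0$ is smooth and that $G=0$ cuts it
transversally. This is generic by Bertini's theorem. For fixed $F$, the covector
$dG(c)$ at a point $c\in S$ can be prescribed by the choice of $G$. So the
parametric form of Sard's theorem gives (A2) for almost all $G$.

If an admissible pair is slightly perturbed, the zeros of $dF\wedge dG$ in the
compact space $\proj$ stay near the old ones. By the implicit function theorem
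there is exactly one near each. It is nondegenerate and depends holomorphically
on the pair.
\end{proof}

\section{Vanishing cycles}\label{van}

Let $c$ be a nondegenerate critical point of $(F,G)$. The Morse lemma gives
coordinates on a bidisc of $S$ around $c$ in which $G=G(c)+uv$. They can be
chosen to vary holomorphically with $(F,G)$, on a bidisc of fixed size. For
small $\tau\ne0$ the curve $uv=\tau$ is an annulus. The \emph{vanishing cycle}
$\delta_\tau$ is the class of the loops in this annulus along which $u$ winds
once around $0$.

\begin{defi}
A polynomial 1-form $\eta$ has \emph{zero periods at $c$} if the holomorphic
function $\tau\mapsto\int_{\delta_\tau}\eta$ vanishes identically. The forms in
$V$ with this property make up a subspace $K_c$.
\end{defi}

\begin{theo}\label{all}
There is an open dense subset $\U\subset\A$ such that, for $(F,G)\in\U$, the
space $K_c$ is the same for all critical points $c$.
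\end{theo}

Let $W$ be the set of quadruples $w=(F,G,c,c')$ in which $c,c'\in\C^3$ are
linearly independent nondegenerate critical points of $(F,G)$. We do not require
$(F,G)$ to be admissible. By the implicit function theorem, $(F,G)$ is a system
of local coordinates on $W$.

\begin{lem}\label{conn}
The complex manifold $W$ is connected.
\end{lem}

\begin{proof}
Forget the nondegeneracy for a moment. The independent pairs $(c,c')$ form a
connected manifold. Take linear coordinates with $c=(1,0,0)$ and $c'=(0,1,0)$.
The equations $F(c)=F(c')=1$ fix two coefficients of $F$, so the triples
$(c,c',F)$ form an affine bundle over this manifold. The covectors $dG(c)$ and
$dG(c')$ are given by the coefficients in $G$ of
\[
x^n,\ x^{n-1}y,\ x^{n-1}z\qquad\hbox{and}\qquad y^{n-1}x,\ y^n,\ y^{n-1}z .
\]
These six monomials are distinct because $n\ge3$. So asking that the two
covectors be multiples of $dF(c)\neq0$ and $dF(c')\neq0$ imposes four
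independent linear equations on $G$. The quadruples therefore form a vector
bundle over a connected manifold, and $W$ is the complement of an analytic
subset of this bundle.
\end{proof}

\begin{lem}\label{cubic}
The inclusion $K_c\subset K_{c'}$ holds on a nonempty open subset of $W$.
\end{lem}

\begin{proof}
Let $w_0\in W$ be the point
\[
F=z^m,\quad G=z^{n-3}(y^2z+x^3-3xz^2),\quad c=(-1,0,1),\quad c'=(1,0,1).
\]
On the component $z=1$ of $S$ we have $G=y^2+x^3-3x$, with critical values
$G(c)=2$ and $G(c')=-2$. Let $\lambda$ run from $2$ to $-2$ along the upper half
of the circle $|\lambda|=2$. Put $t=\lambda^3-3\lambda$ and
$s=\sqrt{3-3\lambda^2/4}$, so that
\[
x^3-3x-t=(x-\lambda)\big((x+\lambda/2)^2-s^2\big).
\]
The formulas
\[
\gamma_\lambda:\qquad x=-\lambda/2+s\cos\theta,\qquad
y=s\sin\theta\,\sqrt{x-\lambda},\qquad 0\le\theta\le2\pi,
\]
define a continuous family of loops, with $\gamma_\lambda$ in the curve $G=t$.
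The square root has a continuous branch in $(\lambda,\cos\theta)$, because
$x=\lambda$ would force $\lambda^2=4\cos^2\theta/(3+\cos^2\theta)\in[0,1]$.
Since $t\mp2=(\lambda\mp2)(\lambda\pm1)^2$, the loops with $\lambda\ne\pm2$
avoid the critical points. As $\lambda\to\pm2$ we have $s\to0$ and
\[
x\pm1=s\cos\theta+O(s^2),\qquad y=\sqrt{\mp3}\;s\sin\theta+O(s^2).
\]
The quadratic part of $G\mp2$ at $(\mp1,0)$ is $y^2\mp3(x\pm1)^2$. On
$\gamma_\lambda$ its two linear factors are nonzero constant multiples of
$se^{i\theta}$ and $se^{-i\theta}$, up to $O(s^2)$. Hence, up to orientation,
$\gamma_\lambda$ is a vanishing cycle at $c$ for $\lambda$ near $2$, and at $c'$
for $\lambda$ near $-2$. We restrict $\lambda$ to a compact arc whose ends are
two such values.

Now let $w=(F,G,c,c')$ be close to $w_0$. The loops $\gamma_\lambda$ fill a
compact set on which $dF\wedge dG\neq0$. By the implicit function theorem they
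can be displaced slightly to a continuous family of loops in the curves
$\{F=1,\ G=t\}$ of the new pair. The first and last loops are still vanishing
cycles, since they stay in the Morse bidiscs and the winding number of $u$ does
not change. The integral of a polynomial 1-form over the displaced loops is
locally a holomorphic function of $t$. Its germ at the last loop is thus an
analytic continuation of its germ at the first. If the first germ is zero, so is
the last.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Locally on $W$, the space $K_c$ is the common kernel of the linear forms
$\omega\mapsto\int_{\delta_\tau}\omega$ on $V$, and these depend holomorphically
on $w$. The same holds for $K_{c'}$. Let $k$ and $k'$ be the least values of
$\dim K_c$ and of $\dim(K_c\cap K_{c'})$ on $W$. The sets where these values are
exceeded are locally defined by the vanishing of minors. By Lemma \ref{conn}
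they are closed and nowhere dense. Both least values are therefore attained at
some point of the open set of Lemma \ref{cubic}, and so $k=k'$. Outside the set
$Z=\{\dim K_c>k\}$ we then have
\[
k=k'\le\dim(K_c\cap K_{c'})\le\dim K_c=k,
\]
which gives $K_c\subset K_{c'}$.

By Lemma \ref{adm}, the admissible pairs lying under $Z$ form a closed nowhere
dense subset of $\A$. Let $\U$ be its complement. For a pair in $\U$ and
independent critical points $c,c'$ we have both inclusions, so $K_c=K_{c'}$. If
instead $c'=\zeta c$, then $\zeta^m=1$. Multiplication by $\zeta$ preserves $S$
and multiplies $G$ and the forms in $V$ by nonzero constants, so again
$K_c=K_{c'}$.
\end{proof}

\section{Deformations and Abelian integrals}\label{def}

This section proves the classical Poincar\'e--Pontryagin criterion in a form
that applies to sequences of foliations.

\begin{lem}\label{loops}
Let $\omega_j$ be holomorphic 1-forms converging uniformly to $d(uv)$ near
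$0\in\C^2$. Suppose that $\omega_j$ has a center at $c_j$ and that $c_j\to0$.
Then for each small $\tau\neq0$ there are, for large $j$, closed loops
$\gamma_j$ tangent to $\omega_j=0$ which converge in the $C^1$ sense to a loop
representing $\delta_\tau$.
\end{lem}

\begin{proof}
After translations tending to the identity we may assume $c_j=0$. Write
$\omega_j=A_jdu+B_jdv$ and put $v=u\sigma$. The functions $A_j/u$ and $B_j/u$
are holomorphic in $(u,\sigma)$. By the maximum principle they converge
uniformly to $\sigma$ and to $1$ on a bidisc $|u|\le\rho$, $|\sigma|\le2$. The
curve $u=re^{i\theta}$, $v=u\sigma(\theta)$ is tangent to $\omega_j=0$ if
\[
d\sigma/d\theta=-i(\sigma+A_j/B_j),
\]
and the right side converges uniformly to $-2i\sigma$. Take $j$ large,
$|r|<\rho$ and $|\sigma_0|<1$. The solution with $\sigma(0)=\sigma_0$ then
exists on $[0,2\pi]$, stays in $|\sigma|<2$, and is holomorphic in
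$(r,\sigma_0)$. As $j\to\infty$ the curve converges in the $C^1$ sense to
$(re^{i\theta},r\sigma_0e^{-i\theta})$, which represents $\delta_\tau$ for
$\tau=r^2\sigma_0$.

It remains to see that the curves are closed. Fix a large $j$ and write
$\omega_j=g\,dH$ near $0$, with $g(0)=1$. For small $r\neq0$ the curve lies in
the domain of $H$, and $H$ is constant on it. The function
$\sigma\mapsto H(r,r\sigma)/r^2$ is injective on the disc $|\sigma|\le2$,
because its derivative $B_j/(rg)$ has positive real part. So
$\sigma(2\pi)=\sigma_0$ for small $r$, and for all $|r|<\rho$ by the identity
theorem.
\end{proof}

\begin{pro}\label{mel}
Let $(F,G)$ be admissible. Let $(F_j,G_j)\to(F,G)$, let $\nu_j\to\nu$ in $V$,
and let $\epsilon_j\to0$ be nonzero numbers. If every
\[
\omega_j=\Phi(F_j,G_j)+\epsilon_j\nu_j
\]
has a center, then $\nu\in K_c$ for some critical point $c$ of $(F,G)$.
\end{pro}

\begin{proof}
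Passing to a subsequence, we may represent the centers by vectors
$c_j\to c\ne0$. Near $c_j$ in $\C^3$ we have $\omega_j=g\,dH$ with $dH(c_j)=0$,
so $d\omega_j(c_j)=0$. In the limit, $dF\wedge dG$ vanishes at $c$. By (A1) we
may rescale the vectors so that $c_j,c\in S$. Then $c$ is a critical point, and
Lemma \ref{loops} applies to $\frac1m\omega_j|_S$.

On $S$ near $c$ the functions $F_j$ are close to $1$, so their fractional powers
are defined, and the form
\[
F_j^{-1-n/m}\,\Phi(F_j,G_j)=m\,d\big(G_jF_j^{-n/m}\big)
\]
is exact. As $\gamma_j$ is closed and tangent to $\omega_j=0$,
\[
0=\frac1{\epsilon_j}\int_{\gamma_j}F_j^{-1-n/m}\,\omega_j
=\int_{\gamma_j}F_j^{-1-n/m}\,\nu_j\ \longrightarrow\ \int_{\delta_\tau}\nu .
\qedhere
\]
\end{proof}

\section{1-forms with zero periods}\label{div}

In this section $(F,G)$ is an admissible pair, and all forms are polynomial. The
image of the differential of $\Phi$ at $(F,G)$ is
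\[
T=\{\Phi(P,G)+\Phi(F,Q)\ :\ P\in\P_m,\ Q\in\P_n\}\subset V .
\]

\begin{theo}\label{tangent}
If $\omega\in V$ has zero periods at every critical point, then $\omega\in T$.
\end{theo}

We need two standard lemmas, whose short proofs we include. The first is an
analogue of Max Noether's theorem.

\begin{lem}\label{noether}
A homogeneous 3-form $\Theta$ which vanishes at all critical points is equal to
$dF\wedge dG\wedge\eta$ for a homogeneous 1-form $\eta$.
\end{lem}

\begin{proof}
Let $J$ be the ideal generated by the coefficients of $dF\wedge dG$. We must
show that the coefficient $h$ of $\Theta$ lies in $J$. Near a critical point
$c$, in local coordinates $(F,u,v)$, the ideal $J$ is generated by $G_u$ and
$G_v$. By (A2) their differentials are independent, so $J$ is locally the
reduced ideal of the line $\C c$. By homogeneity, $h$ belongs to $J$ locally at
every point other than the origin. Choose linear coordinates so that no critical
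point lies in the plane $z=0$. The Nullstellensatz gives $z^kh\in J$ for some
$k$.

It is now enough to show that a factor $z$ can be cancelled. Suppose that
$z\Theta'=dF\wedge dG\wedge\eta$. At the nonzero points of the plane $z=0$, the
covectors $dF$ and $dG$ of $\C^3$ are independent, and $\eta=A\,dF+B\,dG$. By
Cramer's rule $A$ and $B$ are rational functions on this plane, regular outside
the origin. So they are polynomials. Thus $\eta=A\,dF+B\,dG+z\eta'$ on $\C^3$,
and $\Theta'=dF\wedge dG\wedge\eta'$.
\end{proof}

Every admissible pair has a critical point, since otherwise the lemma would
apply to $dx\wedge dy\wedge dz$, whose weight is too small.

De Rham's lemma \cite{rha} says the following. If $dF$ vanishes at most at the
origin of $\C^3$ and $\Omega$ is a 2-form with $dF\wedge\Omega=0$, then
$\Omega=dF\wedge\beta$ for some 1-form $\beta$. (This is the exactness of the
Koszul complex of $F_x,F_y,F_z$.)

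\begin{lem}\label{rham}
If a 1-form $\eta$ of weight $k$ satisfies $dF\wedge d\eta=0$, then
$d\eta=dF\wedge dQ$ with $Q\in\P_{k-m}$. In particular $d\eta=0$ if $k\le m$.
\end{lem}

\begin{proof}
By de Rham's lemma $d\eta=dF\wedge\beta$, with $\beta$ of weight $k-m$. If
$k\le m$ then $\beta=0$. Otherwise, differentiation gives $dF\wedge d\beta=0$,
so $d\beta=dF\wedge dR$ by induction on $k$. Then $\beta+R\,dF$ is closed, hence
equal to some $dQ$, and $d\eta=dF\wedge dQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
Let $\eta$ be any 1-form of weight $k$ with zero periods at every critical
point. In Morse coordinates at such a point $c$, write
$d\eta|_S=h\,du\wedge dv$. Integrating the Taylor series of $\eta$ over
$u=\rho e^{i\theta}$, $v=\tau/u$ gives
\[
\int_{\delta_\tau}\eta=-2\pi i\,h(c)\,\tau+O(\tau^2).
\]
So $h(c)=0$, which means that $dF\wedge d\eta$ vanishes at $c$. By Lemma
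\ref{noether},
\begin{equation}\label{step}
dF\wedge d\eta=dF\wedge dG\wedge\eta',\qquad \eta'\hbox{ of weight }k-n .
\end{equation}
On $S$ this reads $d\eta=dG\wedge\eta'$, and the Gelfand--Leray formula
\cite[\S10]{agv} then gives
$\frac{d}{d\tau}\int_{\delta_\tau}\eta=\int_{\delta_\tau}\eta'$. Hence $\eta'$
also has zero periods at every critical point.

Apply this twice, starting from $\omega$. The form $\omega'$ has weight $m$. The
form $\omega''$ has weight $m-n\le0$, so it is zero, and (\ref{step}) gives
$dF\wedge d\omega'=0$. By Lemma \ref{rham} the form $\omega'$ is closed, say
$\omega'=-dP$ with $P\in\P_m$. Now (\ref{step}) for $\omega$ becomes
$dF\wedge d(\omega-P\,dG)=0$. Using Lemma \ref{rham} again, we get
\[
d\omega=dP\wedge dG+dF\wedge dQ,\qquad Q\in\P_n .
\]
Contraction with $E$ yields $(m+n)\,\omega=\Phi(P,G)+\Phi(F,Q)$.
\end{proof}

\section{Foliations with a center in $\proj$}\label{cen}

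Let $\M$ be the closure in $\F(d)$ of the set of foliations with a center. We
take closures in the usual topology. It is well known that $\M$ is algebraic and
equals the Zariski closure; this fact serves only to give the word ``component''
its usual meaning.

Let $a,b\ge0$ and $d=a+b$, and write $\frac{a+1}{b+1}=\frac qp$ in lowest terms.
Let $\In\subset\F(d)$ be the closure of the set of foliations
\[
\F(pG\,dF-qF\,dG),\qquad (F,G)\in\P_{a+1}\times\P_{b+1}.
\]
These have the first integral $F^p/G^q$. As the closure of the image of an
irreducible variety, $\In$ is an irreducible algebraic set. The following are
Theorems 5.1 and 5.2 of \cite{mo1}.

\begin{theo}\label{irreducible}
If $a+b>2$, then $\In$ is an irreducible component of $\M$.
\end{theo}

\begin{theo}\label{main}
If $a+b>2$, then $\In$ has an open dense subset $U$ with the following property.
Let $\F_t$, $t\in(\C,0)$, be a holomorphic family in $\F(d)$ with
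$\F_0=\F(pG\,dF-qF\,dG)\in U$, and suppose that every $\F_t$ has a center. Then
\[
\F_t=\F(pG_t\,dF_t-qF_t\,dG_t),
\]
where $(F_t,G_t)\in\P_{a+1}\times\P_{b+1}$ is holomorphic in $t$ and
$(F_0,G_0)=(F,G)$.
\end{theo}

The plan of bounding the deformations by the forms with zero periods is
Ilyashenko's \cite{ily}. Muci\~no \cite{muc} studied the case $p=q=1$, and the
description of these forms by the space $T$ is due to Movasati \cite{mo1}. Later
work on other components, such as \cite{zt} and \cite{gm}, also goes through the
monodromy of the fibers. I have not found another proof of the two theorems in
the literature.

The ingredients used here also have precedents. Section \ref{van} combines the
connectedness of a space of pairs with one local degeneration, as Harris
\cite{har} does to compute Galois groups. The loops $\gamma_\lambda$ exhibit the
classical conjugacy of the two vanishing cycles of a cusp \cite{agv}. Lemma
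\ref{loops} is Poincar\'e's argument in polar coordinates. Lemma \ref{noether}
is a case of the unmixedness of determinantal ideals, and Lemma \ref{rham} is
the homogeneous form of a fact in \cite{bri}. Noether's theorem and the
Gelfand--Leray derivative are familiar tools in the Hamiltonian case; see
\cite{ily} and \cite{gav}. Cukierman, Pereira and Vainsencher \cite{cpv} obtain
the same space $T$ by repeated division in dimension at least three. They start
from the integrability condition, which is empty in the plane.

\begin{proof}[Proof of Theorems \ref{irreducible} and \ref{main}]
Exchanging $F$ and $G$ if necessary, we assume $a\le b$ and put $m=a+1$,
$n=b+1$. Then $n\ge3$, and $pG\,dF-qF\,dG=-\frac pn\Phi(F,G)$. Let $U$ be the
set of foliations $\F(\Phi(F,G))$ with $(F,G)\in\U$. It is dense in $\In$. Every
admissible pair has a critical point, so $\In\subset\M$.

Fix $(F,G)\in\U$, put $\omega_0=\Phi(F,G)$, and choose a complement $C$ of $T$
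in $V$. The map
\[
\P_m\times\P_n\times C\to V,\qquad
(\tilde F,\tilde G,\nu)\mapsto\Phi(\tilde F,\tilde G)+\nu
\]
is a submersion at $(F,G,0)$. So for $\omega$ near $\omega_0$ we can write
\[
\omega=\Phi(F_\omega,G_\omega)+\nu_\omega,\qquad
(F_\omega,G_\omega)\in\U,\quad\nu_\omega\in C,
\]
where $(F_\omega,G_\omega,\nu_\omega)$ is holomorphic in $\omega$ and equals
$(F,G,0)$ at $\omega_0$.

\emph{We claim that $\nu_\omega=0$ whenever $\omega$ has a center and is close
enough to $\omega_0$.} If not, there are forms $\omega_j\to\omega_0$ with a
center such that $\epsilon_j=\|\nu_{\omega_j}\|\neq0$. Along a subsequence,
$\nu_{\omega_j}/\epsilon_j$ converges to a unit vector $\nu\in C$. By
Proposition \ref{mel}, $\nu$ has zero periods at one critical point. By Theorem
\ref{all} it has zero periods at all of them. By Theorem \ref{tangent} it lies
in $T$. This contradicts $T\cap C=0$, and the claim follows.

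By continuity, $\nu_\omega=0$ for all $\omega$ near $\omega_0$ with
$\F(\omega)\in\M$. Hence $U$ is open in $\M$. An irreducible algebraic set $Y$
with $\In\subset Y\subset\M$ thus has a nonempty open subset contained in $\In$,
and so $Y=\In$. This is Theorem \ref{irreducible}. For Theorem \ref{main}, lift
$\F_t$ to a holomorphic family $\omega_t\in V$ through $\omega_0$, and take
$(F_t,G_t)=(F_{\omega_t},G_{\omega_t})$.

Finally, $\F_0$ might be presented by a pair $(F',G')$ outside $\U$. Then
$dF'\wedge dG'=\kappa\,dF\wedge dG$ for a constant $\kappa\neq0$. Let $H$ be
$F'$ or $G'$. We have $dH\wedge dF\wedge dG=0$, and $dF\wedge dG$ vanishes only
in codimension two. So Cramer's rule gives $dH=A\,dF+B\,dG$ with homogeneous
polynomials $A,B$, and $B$ is constant because $\deg H\le n$. Then
$d(H-BG)\wedge dF=0$, so $H-BG$ is a constant times a power of the irreducible
polynomial $F$. Thus $(F',G')=\psi(F,G)$ for a weighted homogeneous polynomial
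map $\psi$ with Jacobian $\kappa$, and $\psi(F_t,G_t)$ is the required family.
\end{proof}

\begin{rem}
The hypothesis $a+b>2$ was used only through $n\ge3$, so the proof covers
${\cal I}(0,2)$ as well. On the curve $\{F=1,\ G=t\}$ the form
$\Phi(P,G)+\Phi(F,Q)$ equals $d(mQ-ntP)$. Hence $K_c=T$ for all pairs in $\U$,
and $\In$ is a good component in the sense of \cite{mo1}.
\end{rem}

\begin{rem}
The argument of \cite{mo1} and \cite{mo2} gives by-products which we have not
reproved. It determines the span of a monodromy orbit, and it describes a
suitable set $U$ in terms of critical values. Neither is part of the two
theorems.
\end{rem}

\end{document}
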